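\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rel}{\textsc{Rel}}

\begin{document}

\title{Reaching the Optimal Thresholds of Sparse Recovery: An Analysis of a Two-Step Lattice Reduction Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed $k$-sparse real vector is determined by $k+1$ generic linear measurements, and all such vectors are determined by $2k$. For matrices with i.i.d.\ entries and signals with continuous amplitudes, the known polynomial time algorithms stop well short of these limits. We prove that, in the noiseless problem, the gap disappears when the entries of the matrix have finitely many digits. Our algorithm has two steps: lattice reduction finds the integer relations among the measurements, and the columns that obey the same relations form the support. For \emph{every} rational matrix and \emph{every} support, if the nonzero entries are independent with bounded densities, it finds a sparsest solution in polynomial time with high probability. For random $\pm1$ matrices, and for Gaussian matrices rounded to any polynomial number of bits, this gives the optimal weak threshold $k/m\to1$. We then remove all assumptions on the amplitudes by adding a tiny random perturbation to the matrix. This yields i.i.d.\ ensembles, arbitrarily close to the Gaussian one, for which a polynomial time algorithm recovers any fixed signal from $k+1$ measurements and all signals from $2k$. The measurements must be known to polynomially many bits, and matrices with exactly Gaussian entries are not covered.
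\end{abstract}

\section{Introduction}
\label{sec:intro}
The basic task of compressed sensing is to find an $n\times1$ vector $x$ with at most $k$ nonzero entries from $y=Ax$, where $A$ is $m\times n$ and $k<m\le n$. The natural estimate is the sparsest solution,
\begin{equation}
\min_{Az=y}\|z\|_0,
\label{eq:l0}
\end{equation}
but computing it is NP-hard \cite{Nat}. The usual substitute is $\ell_1$ minimization, whose performance for Gaussian matrices was computed by Donoho and Tanner \cite{D,DT}. With $\delta=m/n$ fixed, it recovers all $k$-sparse signals when $k/n$ is below a \emph{strong} threshold, and a typical one when $k/n$ is below a larger \emph{weak} threshold. The weak threshold is the same for a broad class of i.i.d.\ ensembles \cite{BLM}. Both thresholds lie far below the limits $\delta/2$ and $\delta$ that (\ref{eq:l0}) attains.

Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} asked whether any polynomial time algorithm has better thresholds. They proved that one round of reweighting, in the spirit of \cite{CWB}, raises the weak threshold when the amplitudes are Gaussian or follow certain other continuous laws. In their example the proved gain is $0.05\%$ and the observed gain is about $20\%$. Approximate message passing (AMP) also improves on $\ell_1$ minimization \cite{DJoM,KMSSZ}. However, for sparse Gaussian signals and i.i.d.\ matrices, even the Bayes version of AMP fails on a whole range of sparsities below $\delta$ \cite{KMSSZ}. Since AMP is optimal among first order methods \cite{CMW}, this range is often called the hard phase. The optimal limits have been reached with specially structured matrices, namely spatially coupled ones \cite{KMSSZ,DJaM} and Vandermonde ones \cite{AT}, and for signals whose entries come from a known discrete set \cite{GZ,GKZ}.

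\medskip
\noindent\textbf{Our Contributions.} We show that the optimal limits can be reached in polynomial time with i.i.d.\ matrices and real valued signals.
\begin{enumerate}
\item For every rational matrix and every support, problem (\ref{eq:l0}) can be solved in polynomial time with high probability over continuously distributed amplitudes (Theorem \ref{thm:main}). No incoherence, null space or randomness assumption is made on the matrix.
\item Consequently, the signals studied in \cite{KXAH} are recovered from $k+1$ measurements by a random $\pm1$ matrix if $k\ge2\log_2n$, and by a Gaussian matrix rounded to $2\log_2n$ or more bits (Theorem \ref{thm:weak}). These ensembles have no hard phase in the noiseless problem.
\item After a tiny random perturbation of the matrix, the amplitudes may be arbitrary. Any fixed signal is recovered from $k+1$ measurements, and all signals from $2k$ (Theorem \ref{thm:pert}). Hence there are i.i.d.\ ensembles, arbitrarily close to the Gaussian one, with polynomial time weak threshold $\delta$ and strong threshold $\delta/2$ (Theorem \ref{thm:strong}).
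\end{enumerate}
To our knowledge, neither threshold was previously known to be attainable in polynomial time for any i.i.d.\ ensemble with real amplitudes. The results have two limitations. They tolerate only exponentially small noise, and they do not apply to a matrix whose entries are exactly Gaussian to infinitely many digits. Section \ref{sec:precision} explains how the two are related.

Lattice reduction \cite{LLL} has a long history in inverse problems, beginning with the subset sum algorithm of Lagarias and Odlyzko \cite{LO}. We use the union bound from Frieze's analysis of that algorithm \cite{Frieze}. The same method has been applied to regression \cite{GZ,GKZ} and to clustering and related problems \cite{ZSWB,DK}. In all of these works the \emph{unknown} is discrete. We use instead the discreteness of the \emph{matrix}. Our first step is a real version of the orthogonal lattice method of Nguyen and Stern \cite{NS}, see also \cite{HJLS,NW}. Connelly, Gortler and Theran \cite{CGT} use integer relations among generic lengths in a similar way, to reconstruct a graph on a line. Our second step is the subspace test of the MUSIC algorithm \cite{FB}, which ordinarily requires $k$ independent measurement vectors. What we add is that one measurement vector suffices for any rational matrix, together with the linearization and covering arguments of Section \ref{sec:general}, which handle all amplitudes at once.

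Section \ref{sec:def} fixes notation and Section \ref{sec:model} describes the model. The algorithm and its guarantees are stated in Section \ref{sec:alg}, and its two steps are analyzed in Sections \ref{sec:step1} and \ref{sec:step2}. Section \ref{sec:general} treats arbitrary amplitudes and the strong threshold. Section \ref{sec:precision} discusses precision.

\section{Basic Definitions}
\label{sec:def}
A vector is $k$-sparse if it has at most $k$ nonzero entries. We write $\|\cdot\|$ for the Euclidean norm and the corresponding operator norm. The columns of $A$ are $a_1,\dots,a_n$. For an index set $K$, $A_K$ is the matrix of the columns in $K$, and $x_K$ is the corresponding part of $x$. The left kernel of a matrix $W$ is $\{w: w^TW=0\}$. An \emph{integer relation} of $y$ is an integer vector $v$ with $\ip vy=0$.

A rational matrix can be scaled to have integer entries, so we work with integer matrices. We call a matrix \emph{$M$-bounded}, for an integer $M\ge1$, if its entries are integers of absolute value at most $M$. A \emph{$b$-bit Gaussian} is a standard normal variable, conditioned to lie in $[-n,n]$ and rounded to the nearest multiple of $2^{-b}$, where $b\ge1$. It takes no value with probability more than $2^{-b}$. A matrix of $b$-bit Gaussians, multiplied by $2^b$, is $n2^b$-bounded.

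\section{Signal Model and Problem Description}
\label{sec:model}
Throughout, $1\le k<m\le n$. Until Section \ref{sec:general}, the signal $x$ has an arbitrary fixed support $K$ of size $k$. Its nonzero entries are independent of each other and of $A$, and have densities bounded by some $\phi\ge1$. They need not be identically distributed. This includes the sparse Gaussian signals of \cite{KXAH}. It also includes an arbitrary vector on $K$ plus a small uniform perturbation, since our running time depends only on $\log\phi$.

Running times are counted in bit operations. The algorithm receives a rational vector $\tilde y$ with $\|\tilde y-Ax\|\le\eta$, where $\eta>0$ is rational and the error is otherwise arbitrary. In the noiseless problem, $\tilde y$ is obtained by reading enough digits of $Ax$.

Fix $\delta=m/n$. The weak threshold $\mu_W(\delta)$ of an algorithm is the supremum of the ratios $k/n$ at which it recovers the signal with probability tending to one. The strong threshold $\mu_S(\delta)$ is defined in the same way, except that one draw of the matrix must work for all $k$-sparse signals. Every algorithm, efficient or not, satisfies
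\begin{equation}
\mu_W(\delta)\le\delta,\qquad \mu_S(\delta)\le\delta/2 .
\label{eq:limits}
\end{equation}
Indeed, if $k>m$ then $y$ does not determine $x$ even when $K$ is known. If $2k>m$, the kernel of $A$ contains a nonzero difference of two $k$-sparse vectors. Our goal is to attain equality in (\ref{eq:limits}) in polynomial time.

\section{Two-Step Lattice Algorithm}
\label{sec:alg}
The method is given in Algorithm \ref{alg:one}. It calls a routine $\Rel(z,H,\eta)$, described in Lemma \ref{lem:rel}, which returns generators for the approximate integer relations of $z$ of length at most $H$.

\begin{algorithm}[ht]
\caption{Two-step recovery by integer relations.}
\label{alg:one}
\begin{algorithmic}
\STATE \textbf{Input:} An $M$-bounded matrix $A$, the vector $\tilde y$, the sparsity $k$, the tolerance $\eta$.
\STATE \textbf{Step 1:} Set $H=((k+1)M)^k$ and compute $v_1,\dots,v_s=\Rel(\tilde y,H,\eta)$.
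\STATE \textbf{Step 2:} Let $L=\{j:\ip{v_i}{a_j}=0\text{ for all }i\}$. Choose a maximal set $J\subseteq L$ of linearly independent columns.
\STATE \textbf{Output:} The vector $x^*$ supported on $J$ that minimizes $\|Ax^*-\tilde y\|$.
\end{algorithmic}
\end{algorithm}

To see why this works, suppose that the active columns are $(1,2,0)^T$ and $(0,1,3)^T$. Then $6y_1-3y_2+y_3=0$, whatever the amplitudes are. If the amplitudes are $\sqrt2$ and $\pi$, this is the only integer relation of $y$ up to scaling. The single vector $y$ therefore reveals the plane spanned by the two columns. In general, the span of $k$ integer columns is cut out by integer relations with polynomially many digits, and random amplitudes create no other relations of comparable size. Lattice reduction finds short vectors only up to an exponential factor, but this costs only polynomially many further digits of $y$.

\begin{thm}[Sparsest solution for every matrix]
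\label{thm:main}
Let $A$ be any $M$-bounded matrix, let $x$ be as in Section \ref{sec:model}, and let $0<\epsilon<1$. Put
\begin{equation}
U=2^mM\big((k+1)M\big)^k,\qquad\text{and suppose that}\qquad \eta\le\frac{\epsilon}{\phi\,(4U)^{k+1}} .
\label{eq:eta}
\end{equation}
With probability at least $1-\epsilon$ over the amplitudes, the following hold for every $\tilde y$ with $\|\tilde y-Ax\|\le\eta$.
\begin{enumerate}
\item[(a)] The set $J$ is the support of a solution $x^\circ$ of (\ref{eq:l0}), and $\|x^*-x^\circ\|\le\epsilon$.
\item[(b)] If no column $a_j$, $1\le j\le n$, lies in the span of $A_{K\setminus\{j\}}$, then $J=K$ and $x^\circ=x$.
\end{enumerate}
The algorithm runs in time polynomial in the length of its input. Condition (\ref{eq:eta}) can be met with $\log(1/\eta)=O\big(km+k^2\log(2kM)+\log(\phi/\epsilon)\big)$.
\end{thm}

\begin{thm}[Weak threshold of Algorithm \ref{alg:one}]
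\label{thm:weak}
Let $A$ be $M$-bounded with i.i.d.\ entries that take no value with probability more than $\alpha<1$, and let $\eta$ satisfy (\ref{eq:eta}). Then $J=K$ and $\|x^*-x\|\le\epsilon$, except with probability
\[
\epsilon+n\,\alpha^{m-k}.
\]
For uniform $\pm1$ entries, the failure probability is also at most $\epsilon+n(1/2+o(1))^m$ as $m\to\infty$, for every $k\le m-1$.
\end{thm}

Thus $\mu_W(\delta)=\delta$ for every nonconstant, finitely supported, rational entry distribution, and for $b$-bit Gaussians with any polynomially bounded $b$. Exactly $k+1$ measurements suffice for $b$-bit Gaussians when $b\ge2\log_2n$, and for $\pm1$ entries when $k\ge2\log_2n$. Both theorems are proved in Section \ref{sec:step2}.

\section{Subspace Recovery, Step 1 of the Algorithm}
\label{sec:step1}
We show that Step 1 computes the left kernel of $A_K$ exactly. The proof combines three facts. The left kernel has a basis of short integer vectors, lattice reduction captures every short relation, and random amplitudes admit no accidental short relation.

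Call a row of a matrix \emph{dependent} if it lies in the span of the rows above it. A matrix with $m$ rows and rank $r$ has $m-r$ dependent rows.

\begin{lem}
\label{lem:cramer}
Let $W$ be an $M$-bounded matrix with $m$ rows and rank at most $k$. For each dependent row $t$, the left kernel of $W$ contains an integer vector $w$ with $w_t\ne0$, $w_a=0$ for $a>t$, and
\[
\|w\|_\infty\le(\sqrt kM)^k,\qquad \|w\|\le((k+1)M)^k .
\]
These vectors form a basis of the left kernel.
\end{lem}
\begin{proof}
Among the first $t-1$ rows, choose a basis of their span. It has $r'\le k$ rows, and these form an invertible matrix on some $r'$ columns. Row $t$ is a unique combination of the chosen rows, and Cramer's rule on those columns gives the coefficients. Clearing the denominator gives a vector $w$ with at most $r'+1$ nonzero entries, each of which is, up to sign, an $r'\times r'$ minor of $W$. (The empty minor is $1$.) Hadamard's inequality gives the first bound, and $\sqrt{k+1}\,k^{k/2}\le(k+1)^k$ gives the second. The vectors have distinct last nonzero positions, so they are independent. Their number is the dimension of the left kernel.
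\end{proof}

The next lemma is a standard consequence of the LLL algorithm. Its proof is in Appendix \ref{app:rel}.

\begin{lem}
\label{lem:rel}
There is a polynomial time algorithm $\Rel(z,H,\eta)$ with the following property. Given $z\in\mathbb Q^d$ and positive rationals $H,\eta$, it returns at most $d$ vectors $v_i\in\Z^d$ such that
\begin{enumerate}
\item[(i)] $\|v_i\|\le2^{d/2}H$ and $|\ip{v_i}z|\le2^{d/2}H\eta$ for each $i$;
\item[(ii)] every $v\in\Z^d$ with $\|v\|\le H$ and $|\ip vz|\le H\eta$ is an integer combination of the $v_i$.
\end{enumerate}
\end{lem}

\begin{definition}
A vector $\xi\in\R^k$ is \emph{$(U,\tau)$-generic} if $|\ip u\xi|>\tau$ for every nonzero $u\in\Z^k$ with $\|u\|_\infty\le U$.
\end{definition}

\begin{lem}
\label{lem:generic}
Under (\ref{eq:eta}), $x_K$ is $(U,2U\eta)$-generic with probability at least $1-\epsilon$.
\end{lem}
\begin{proof}
Fix a nonzero integer vector $u$ and a coordinate $j$ with $|u_j|\ge1$. Given the other amplitudes, the event $|\ip u{x_K}|\le2U\eta$ confines $x_j$ to an interval of length at most $4U\eta$. Its probability is therefore at most $4U\eta\phi$. There are at most $(3U)^k$ choices of $u$, and $(3U)^k\cdot4U\eta\phi\le\epsilon$.
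\end{proof}

\begin{thm}[Exact subspace recovery]
\label{thm:subspace}
Suppose that $x_K$ is $(U,2U\eta)$-generic and $\|\tilde y-Ax\|\le\eta$. Then the vectors $v_1,\dots,v_s$ found in Step 1 span the left kernel of $A_K$.
\end{thm}
\begin{proof}
Write $y=Ax$. Each basis vector $w$ of Lemma \ref{lem:cramer}, applied to $A_K$, has $\|w\|\le H$ and $\ip wy=0$. Hence $|\ip w{\tilde y}|\le H\eta$, and $w$ lies in the span of the $v_i$ by Lemma \ref{lem:rel}(ii).

Conversely, fix $i$ and put $u=A_K^Tv_i\in\Z^k$. By Lemma \ref{lem:rel}(i),
\[
\|u\|_\infty\le\sqrt m\,M\,2^{m/2}H\le U,\qquad
|\ip u{x_K}|=|\ip{v_i}y|\le|\ip{v_i}{\tilde y}|+\|v_i\|\eta\le2U\eta .
\]
Genericity forces $u=0$, so $v_i$ is in the left kernel.
\end{proof}

\section{Perfect Recovery, Step 2 of the Algorithm}
\label{sec:step2}
Once the span of the active columns is known, linear algebra does the rest. We use two elementary facts. First, if an integer matrix $W$ has $r$ independent columns, then $\det(W^TW)\ge1$, so its least singular value satisfies
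\begin{equation}
\sigma_{\min}(W)\ge\|W\|^{1-r}.
\label{eq:sigma}
\end{equation}
Second, let $a\in\R^m$ have independent entries that take no value with probability more than $\alpha$. For a fixed subspace $V$,
\begin{equation}
\Prob(a\in V)\le\alpha^{m-\dim V},
\label{eq:odl}
\end{equation}
because some $\dim V$ coordinates of a vector in $V$ determine all the others \cite{Odl}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:generic} we may assume that $x_K$ is $(U,2U\eta)$-generic. Let $r$ be the rank of $A_K$. By Theorem \ref{thm:subspace}, $L$ consists exactly of the columns of $A$ that lie in the span of $A_K$. In particular $K\subseteq L$, and the columns in $J$ form a basis of that span. Hence $|J|=r$, and $y=Ax^\circ$ for a unique $x^\circ$ supported in $J$.

Suppose that $y$ were in the span of a set $J'$ of fewer than $r$ columns. The left kernel of $A_{J'}$ has larger dimension than that of $A_K$. So one of its basis vectors $w$ from Lemma \ref{lem:cramer} has $u=A_K^Tw\ne0$. But $\|u\|_\infty\le\sqrt m\,MH\le U$ and $\ip u{x_K}=\ip wy=0$, which contradicts genericity. Therefore $x^\circ$ solves (\ref{eq:l0}) and its support is all of $J$.

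If $r=0$, then $x^*=x^\circ=0$. Otherwise $1\le\|A_J\|\le M\sqrt{mk}\le U$, and (\ref{eq:sigma}) gives $\|x^*-x^\circ\|\le U^k\eta\le\epsilon$. This proves (a).

Under the hypothesis of (b), the columns in $K$ are independent and their span contains no other column. So $J=L=K$ and $x^\circ=x$. Finally, the algorithm consists of one call to $\Rel$ and rational linear algebra, so it runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We check the hypothesis of Theorem \ref{thm:main}(b). The column $a_j$ is independent of $A_{K\setminus\{j\}}$, whose span has dimension at most $k$. By (\ref{eq:odl}), it lies in this span with probability at most $\alpha^{m-k}$. Summing over $j$ gives the first claim.

For $\pm1$ entries, the same event makes the columns in $K\cup\{j\}$ dependent, and there are at most $m$ of them. Adding further columns gives a singular $m\times m$ matrix with i.i.d.\ uniform $\pm1$ entries. By Tikhomirov's theorem \cite{Tik}, such a matrix is singular with probability $(1/2+o(1))^m$.
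\end{proof}

\section{Generalization to Arbitrary Amplitudes}
\label{sec:general}
Algorithm \ref{alg:one} needs generic amplitudes, so it gives no strong threshold. For example, a signal with entries $\pm1$ creates many accidental relations. In this section we move the randomness from the signal to the low order digits of the matrix.

\subsection{Perturbed Matrices and the Strong Threshold}
Let $B$ be any $M$-bounded $m\times n$ matrix, and let $p\ge1$ be an integer that specifies the accuracy. Define
\begin{equation}
d=2m^2n,\qquad H=d\,(nM)^{4k},\qquad H_1=2^{d/2}H,\qquad Q=4MdH_1 .
\label{eq:params}
\end{equation}
The measurement matrix is
\begin{equation}
A=B+\theta G,\qquad\text{where $\theta$ is rational and}\quad 0<\theta\le2^{-n}\big(4^pQ^{d+9}\big)^{-k}.
\label{eq:theta}
\end{equation}
Note that $\log(1/\theta)$ can be taken polynomial in $n$, $\log M$ and $p$. The entries of $G$ are independent, lie in $[-1,1]$, and satisfy
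\begin{equation}
\Prob(|G_{ai}-c|\le s)\le2s\qquad\text{for all $c\in\R$ and $s\ge\theta$}.
\label{eq:smallball}
\end{equation}
For instance, they may be uniform on $[-1,1]$. If $1/\theta$ is an integer, they may also be uniform on the multiples of $\theta$ in that interval. We write $G_a$ for row $a$ of $G$.

We scale the signal so that $\|x\|\le1$. The algorithm receives $B$, $\theta$, a rational $\tilde y$ with $\|\tilde y-Ax\|\le\theta^2$, and rationals $\tilde G_{ai}\in[-1,1]$ within $\theta$ of $G_{ai}$. Both $B$ and $\tilde G$ can be read off the digits of $A$.

The idea is as follows. If $w$ is in the left kernel of $B_K$, then $\ip wy=\theta\,w^TGx$. Moreover $x=Cy+O(\theta)$, where $C$ is an unknown rational matrix that inverts $B_K$. Substituting gives $\ip wy=\theta\,w^TGCy+O(\theta^2)$. If we treat each product $w_aC_{ic}$ as a new unknown, this is an approximate relation among known numbers. Finding it reveals $Cy$, and hence $x$.

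Accordingly, for $1\le t\le m$ let $z^{(t)}$ be the vector with coordinates
\[
\tilde y_a\quad(a\le t),\qquad -\theta\,\tilde G_{ai}\,\tilde y_c\quad(a\le t,\ i\le n,\ c\le m).
\]
Its dimension is at most $d$. We write an integer vector of the same dimension as $v=(w,T_1,\dots,T_t)$, with $w\in\Z^t$ and $T_a\in\Z^{n\times m}$. Then
\[
\ip v{z^{(t)}}=\sum_{a\le t}w_a\tilde y_a-\theta\sum_{a\le t}\ip{\tilde G_a}{T_a\tilde y}.
\]

\begin{algorithm}[ht]
\caption{Two-step recovery for a perturbed matrix.}
\label{alg:two}
\begin{algorithmic}
\STATE \textbf{Input:} $B$, $\theta$, $\tilde G$, $\tilde y$, $k$.
\STATE \textbf{Step 1:} Set $\eta=2Md\theta^2$. For $t=1,\dots,m$, run $\Rel(z^{(t)},H,\eta)$. If some returned vector has $w_t\ne0$, choose one and record the candidate $\hat x_t=T_t\tilde y/w_t$.
\STATE \textbf{Step 2:} In each candidate, keep the $k$ entries of largest magnitude and set the others to zero.
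\STATE \textbf{Output:} Among the resulting vectors, the one $x^*$ that minimizes $\|Bx^*-\tilde y\|$.
\end{algorithmic}
\end{algorithm}

\begin{thm}[Recovery with arbitrary amplitudes]
\label{thm:pert}
Let $A$ be as in (\ref{eq:theta}) and (\ref{eq:smallball}). Algorithm \ref{alg:two} runs in polynomial time and has the following properties.
\begin{enumerate}
\item[(a)] Fix a $k$-sparse $x$ with $\|x\|\le1$, and suppose that the columns of $B$ on its support are independent. With probability at least $1-2^{-n}$ over $G$, we have $\|x^*-x\|\le2^{-p}$.
\item[(b)] Suppose that $m\ge2k$ and that every $2k$ columns of $B$ are independent. With probability at least $1-2^{-n}$ over $G$, we have $\|x^*-x\|\le2^{-p}$ for \emph{all} $k$-sparse $x$ with $\|x\|\le1$.
\end{enumerate}
Both statements hold simultaneously for all admissible $\tilde y$ and $\tilde G$.
\end{thm}

The proof compares $\ip v{z^{(t)}}$ with a form that is linear in $x$. For $v=(w,T_1,\dots,T_t)$, define
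\begin{equation}
E_a(x)=w_ax-T_aBx,\qquad F_v(x)=\sum_{a\le t}w_a(Bx)_a+\theta\sum_{a\le t}\ip{G_a}{E_a(x)} .
\label{eq:F}
\end{equation}
Let $z^\circ$ have coordinates $(Ax)_a$ and $-\theta G_{ai}(Bx)_c$. Then $F_v(x)=\ip v{z^\circ}$. For $\|x\|\le1$ we have
\begin{equation}
|\tilde y_c-(Bx)_c|\le2\theta\sqrt n,\qquad |(Bx)_c|\le M\sqrt n .
\label{eq:close}
\end{equation}
So each coordinate of $z^{(t)}-z^\circ$ is at most $3M\sqrt n\,\theta^2$ in magnitude. Since $n\le d/8$, the norm of this vector is at most $3M\sqrt{nd}\,\theta^2\le\eta$. Hence
\begin{equation}
\big|\ip v{z^{(t)}}-F_v(x)\big|\le\|v\|\,\eta .
\label{eq:approx}
\end{equation}
Also, if $\|v\|\le H_1$, then by the Cauchy--Schwarz inequality, for every $x\in\R^n$,
\begin{equation}
\sum_{a\le t}\|E_a(x)\|_1\le\sqrt{mn}\,H_1\big(1+M\sqrt{mn}\big)\|x\|\le\tfrac14Q\|x\| .
\label{eq:E}
\end{equation}

Our first lemma shows that Step 1 produces many candidates. For a signal supported in $K$, we will take $\Psi$ to consist of the columns of the identity matrix indexed by $K$.

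\begin{lem}
\label{lem:true}
Let $\Psi$ be an $M$-bounded $n\times r$ matrix, where $1\le r\le k$ and $B\Psi$ has rank $r$. If $x$ is in the range of $\Psi$ and $\|x\|\le1$, then Step 1 records a candidate for at least $m-k$ values of $t$.
\end{lem}
\begin{proof}
The matrix $W=B\Psi$ is $nM^2$-bounded. Put $H_0=(nM)^{2k}$. Choose a set $I$ of $r$ rows such that the submatrix $W_I$ is invertible, and let $q=\det W_I$. Let $C$ be the $n\times m$ matrix that equals $\Psi\,\mathrm{adj}(W_I)$ in the columns $I$ and is zero elsewhere. Then $CBx=qx$. By Hadamard's inequality, $q$ and the entries of $C$ are at most $H_0$ in magnitude.

Let $t$ be a dependent row of $W$, and let $w^\circ$ be the vector given by Lemma \ref{lem:cramer}. Its entries are also at most $H_0$ in magnitude. Define $v$ by $w_a=qw_a^\circ$ and $T_a=w_a^\circ C$ for $a\le t$. Then $E_a(x)=0$ for all $a$, and $\sum_aw_a(Bx)_a=0$. So $F_v(x)=0$. Moreover $\|v\|\le\sqrt d\,H_0^2\le H$, and (\ref{eq:approx}) gives $|\ip v{z^{(t)}}|\le H\eta$.

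By Lemma \ref{lem:rel}(ii), $v$ is a combination of the returned vectors. Since its coordinate $w_t$ is nonzero, the same is true of one of them. There are $m-r\ge m-k$ dependent rows.
\end{proof}

Put $\gamma=2^{-p}/Q$. Condition (\ref{eq:theta}) implies
\begin{equation}
\theta\le\gamma^2Q^{-d-7},\qquad\text{and in particular}\qquad Q\theta\le\gamma .
\label{eq:gamma}
\end{equation}

\begin{definition}
Row $t$ is \emph{misleading} for $x$ if some integer vector $v=(w,T_1,\dots,T_t)$ satisfies
\[
\|v\|\le H_1,\qquad |F_v(x)|\le Q\theta^2,\qquad \|E_t(x)\|_\infty\ge\gamma .
\]
\end{definition}
\noindent This property depends on $G$ and $x$, but not on $\tilde y$ or $\tilde G$.

\begin{lem}
\label{lem:accurate}
If $\|x\|\le1$ and row $t$ is not misleading for $x$, then a candidate recorded at row $t$ satisfies $\|\hat x_t-x\|\le2\gamma\sqrt n$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rel}(i) and (\ref{eq:approx}), the chosen vector has $\|v\|\le H_1$ and $|F_v(x)|\le2H_1\eta=Q\theta^2$. Hence $\|E_t(x)\|_\infty<\gamma$. Now
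\[
w_t(x-\hat x_t)=E_t(x)+T_t(Bx-\tilde y).
\]
By (\ref{eq:close}), the entries of the last term are at most $2H_1\theta\sqrt{mn}\le Q\theta\le\gamma$ in magnitude. Since $|w_t|\ge1$, we get $\|x-\hat x_t\|_\infty\le2\gamma$.
\end{proof}

The key step is to bound the number of misleading rows, uniformly over a subspace of signals.

\begin{lem}
\label{lem:mislead}
Let $X\subseteq\R^n$ be a fixed subspace of dimension $\ell$, where $1\le\ell\le k$. The probability that some $x\in X$ with $\|x\|\le1$ has $\ell$ or more misleading rows is at most $\theta\,(4^pQ^{d+8})^\ell$.
\end{lem}

Roughly, each misleading row imposes one equation on a fresh row of $G$, and such an equation holds with probability of order $\theta$. Up to scaling, the signal has $\ell-1$ free parameters, so it cannot satisfy $\ell$ of these equations. The difficulty is that the first sum in (\ref{eq:F}) is $1/\theta$ times more sensitive to $x$ than the second, so a net on $X$ would be too large. We place the net on the graph of that sum instead. The proof is in Appendix \ref{app:mislead}.

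\begin{proof}[Proof of Theorem \ref{thm:pert}]
The algorithm makes $m$ calls to $\Rel$ in dimension at most $d$, so it runs in polynomial time. Truncation in Step 2 moves a candidate by at most its distance to the $k$-sparse vector $x$. So by Lemma \ref{lem:accurate}, a truncated candidate from a row that is not misleading is within $4\gamma\sqrt n$ of $x$.

(a) If $x=0$, no row is misleading. Otherwise apply Lemma \ref{lem:mislead} to the line through $x$. Except with probability $\theta4^pQ^{d+8}\le2^{-n}$, again no row is misleading. By Lemma \ref{lem:true} there is at least one candidate. (For $x=0$ this is immediate: the vector $v$ with $w_t=1$ and all other coordinates zero has $F_v(0)=0$.) Every truncated candidate is within $4\gamma\sqrt n\le2^{-p}$ of $x$.

(b) Apply Lemma \ref{lem:mislead} to each of the at most $n^k\le Q^k$ coordinate subspaces of dimension $k$. Except with probability $\theta(4^pQ^{d+9})^k\le2^{-n}$, every $k$-sparse $x$ with $\|x\|\le1$ has at most $k-1$ misleading rows. By Lemma \ref{lem:true}, at least $m-k\ge k$ rows give candidates. So some truncated candidate $x'$ has $\|x'-x\|\le4\gamma\sqrt n$.

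We have $\|B\|\le nM$, and $\|Bx-\tilde y\|\le2\theta n\le\gamma$ by (\ref{eq:close}). Therefore
\[
\|Bx^*-\tilde y\|\le\|Bx'-\tilde y\|\le5\gamma n^2M,\qquad\text{and so}\qquad\|B(x^*-x)\|\le6\gamma n^2M .
\]
The vector $x^*-x$ is $2k$-sparse. By (\ref{eq:sigma}), $\|x^*-x\|\le6\gamma n^2M(nM)^{2k-1}\le Q\gamma=2^{-p}$.
\end{proof}

In part (a), if the nonzero entries of $x$ exceed $2^{1-p}$ in magnitude, then thresholding $x^*$ at $2^{-p}$ gives the support exactly. In part (b), a single matrix recovers every signal to \emph{any} accuracy. Choose $p$ with $2^{-p}\le1/(4\sqrt n)$, and let $x'$ be $x^*$ with its entries of magnitude at most $2^{-p}$ set to zero. Then $x'$ is supported inside the support of $x$, and $\|x-x'\|\le2^{1-p}\sqrt k\le1/2$. So $2(x-x')$ is again $k$-sparse with norm at most $1$, and its measurements $2(y-Ax')$ can be computed. After $j$ repetitions the error is at most $2^{-j}$, and the time used is polynomial in $j$ as well.

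\begin{thm}[Weak and strong thresholds of Algorithm \ref{alg:two}]
\label{thm:strong}
Let $2^{-b}B$ have i.i.d.\ $b$-bit Gaussian entries, let $G$ be an independent matrix with i.i.d.\ entries uniform on $[-1,1]$, and let $A$ be given by (\ref{eq:theta}) with $M=n2^b$.
\begin{enumerate}
\item[(a)] Any fixed $k$-sparse $x$ with $\|x\|\le1$ is recovered to within $2^{-p}$, except with probability $2^{-n}+k2^{-b(m-k+1)}$.
\item[(b)] If $m\ge2k$ and $b(m-2k+1)\ge2n$, then all such $x$ are recovered to within $2^{-p}$, except with probability $(n+1)2^{-n}$.
\end{enumerate}
\end{thm}
\begin{proof}
By (\ref{eq:odl}), $r$ given columns of $B$ are dependent with probability at most $r2^{-b(m-r+1)}$. Taking $r=k$ gives (a). For (b), take $r=2k$ and sum over the at most $2^n$ sets of columns, which gives at most $n2^{-n}$. In both cases Theorem \ref{thm:pert} completes the proof.
\end{proof}

The entries of $2^{-b}A$ are i.i.d., have a density, and lie within $2^{-b}$ of the truncated normal variables from which they were made. For fixed $\delta$ and fixed $k/n<\delta/2$, a constant $b$ suffices in (b). With $b=2n$, the entries are exponentially close to those normal variables, and the measurement counts $m=k+1$ and $m=2k$ are attained exactly. For this one ensemble, therefore,
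\[
\mu_W(\delta)=\delta\quad\text{for every choice of amplitudes},\qquad\mu_S(\delta)=\delta/2 .
\]

\subsection{Signals Beyond Sparsity}
Step 1 of Algorithm \ref{alg:two} makes no use of sparsity, and the same proof gives a result in which the signal model is unknown.

\begin{thm}
\label{thm:blind}
Let $A$ be as in (\ref{eq:theta}) and (\ref{eq:smallball}). Fix $x\ne0$ with $\|x\|\le1$ in the range of an $M$-bounded $n\times r$ matrix $\Psi$, where $r\le k$ and $B\Psi$ has rank $r$. With probability at least $1-2^{-n}$, Step 1 of Algorithm \ref{alg:two} records a candidate, and every candidate is within $2^{-p}$ of $x$. The algorithm is not given $\Psi$.
\end{thm}
\begin{proof}
Combine Lemmas \ref{lem:true} and \ref{lem:accurate} with Lemma \ref{lem:mislead} for the line through $x$.
\end{proof}

If $\Psi$ has rank $r$ and $B$ comes from $b$-bit Gaussians, the rank condition fails with probability at most $r2^{-b}$. Indeed, each new row of $B\Psi$ increases the rank with probability at least $1-2^{-b}$ until the rank is $r$. So $k+1$ measurements recover a signal that is $k$-sparse in an \emph{unknown} $M$-bounded dictionary.

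As another example, let the entries of the signal be i.i.d.\ from a mixture of finitely many unknown atoms and a continuous part of weight $\mu$. With high probability the signal lies in the span of $(\mu+o(1))n$ coordinate vectors and one indicator vector for each atom. After rescaling, it is therefore recovered from $(\mu+o(1))n$ measurements. This is the information dimension limit of Wu and Verd\'u \cite{WV}, reached here with an i.i.d.\ matrix and without knowledge of the distribution.

\section{Numerical Precision}
\label{sec:precision}
The results concern noiseless recovery, and we report no simulations. In Theorem \ref{thm:weak} with $\alpha\le1/2$, the algorithm may discard all but $k+O(\log n)$ rows. It then reads $O(k^2\log(nM)+\log(\phi/\epsilon))$ bits of each measurement after the binary point. For the dimensions $n=200$, $m=112$ used in \cite{KXAH}, reweighting raises the recoverable sparsity from about $45$ to about $55$. With $32$-bit Gaussians, Theorem \ref{thm:weak} recovers $k=111$, but (\ref{eq:eta}) asks for about $6\times10^5$ bits per measurement. We have not tried to optimize these bounds.

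The amplitudes need not have infinitely many digits. Lemma \ref{lem:generic} uses only that each amplitude falls in any interval of length $4U\eta$ with probability at most $\epsilon(3U)^{-k}$. Polynomially many random bits per amplitude are enough for this.

Reading more digits of $y$ than there are in $A$ is essential to the method. Rounding a Gaussian matrix to $b$ bits changes $Ax$ by at most $2^{-b}\sqrt{mn}\,\|x\|$. An algorithm for $b$-bit Gaussians that tolerated this much noise would thus also work for exactly Gaussian matrices. We do not know whether the limits (\ref{eq:limits}) can be reached efficiently in that case.

\section{Conclusion}
We have shown that for every rational matrix, a sparsest solution can be found in polynomial time when the amplitudes are continuously distributed. For $\pm1$ matrices and for Gaussian matrices of finite precision, the weak threshold of polynomial time recovery therefore equals the information theoretic one. A tiny perturbation of the matrix extends this to all amplitudes and gives the optimal strong threshold as well.

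The thresholds of $\ell_1$ minimization and of AMP are largely insensitive to the distribution of the matrix entries. Our results show that these universal thresholds are not computational barriers throughout their universality class. Any hardness result for noiseless compressed sensing with such matrices and signals must limit the precision of the data or depend on the fine structure of the entry distribution. Two problems remain open. One is the case of exactly Gaussian matrices. The other is to find the least precision at which the optimal thresholds can be reached with $\pm1$ matrices.

\appendix

\section{Proof of Lemma \ref{lem:rel}}
\label{app:rel}
We use the following result of Lenstra, Lenstra and Lov\'asz \cite[Propositions 1.6 and 1.26]{LLL}. Given a rational basis of a lattice of rank $d$, one can compute in polynomial time a basis $b_1,\dots,b_d$ whose Gram--Schmidt vectors $b_j^*$ satisfy $\|b_i\|^2\le2^{j-1}\|b_j^*\|^2$ for all $i\le j$.

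Apply this to the lattice $\{(v,\ip vz/\eta):v\in\Z^d\}\subset\R^{d+1}$. Return the first $d$ coordinates of each $b_i$ with $\|b_i\|\le2^{d/2}H$. Property (i) is immediate.

For (ii), let $v\ne0$ be as stated. The corresponding lattice vector $\lambda$ has $\|\lambda\|\le\sqrt2H$. Write $\lambda=\sum_{i\le j}c_ib_i$ with integers $c_i$ and $c_j\ne0$. The component of $\lambda$ along $b_j^*$ is $c_jb_j^*$, so $\|b_j^*\|\le\|\lambda\|$. Hence $\|b_i\|\le2^{(d-1)/2}\sqrt2H=2^{d/2}H$ for every $i\le j$, and all of these vectors are returned.\qed

\section{Proof of Lemma \ref{lem:mislead}}
\label{app:mislead}
There are at most $m(2H_1+1)^d\le Q^{d+1}$ pairs $(t,v)$ with $\|v\|\le H_1$. Fix $\ell$ such pairs $(t_j,v_j)$ with $t_1<\dots<t_\ell$. Write $w^{(j)}$ and $E^{(j)}_a$ for the quantities that belong to $v_j$. We bound the probability that some $x\in X$ with $\|x\|\le1$ satisfies
\begin{equation}
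|F_{v_j}(x)|\le Q\theta^2\quad\text{and}\quad\|E^{(j)}_{t_j}(x)\|_\infty\ge\gamma\qquad\text{for all }j\le\ell .
\label{eq:bad}
\end{equation}

\medskip\noindent\emph{Passing to the graph.} Define
\[
\beta_j(x)=\theta^{-1}\sum_{a\le t_j}w^{(j)}_a(Bx)_a,\qquad Z=\{(x,\beta_1(x),\dots,\beta_\ell(x)):x\in X\}.
\]
The subspace $Z$ has dimension $\ell$ and does not depend on $G$. For $\zeta=(x,\beta)\in Z$, put
\[
f_j(\zeta)=\beta_j+\sum_{a\le t_j}\ip{G_a}{E^{(j)}_a(x)}=\frac{F_{v_j}(x)}\theta,\qquad g_j(\zeta)=E^{(j)}_{t_j}(x).
\]
These maps are linear, and $g_j$ does not depend on $G$. By (\ref{eq:E}),
\begin{equation}
|f_j(\zeta)|\le Q\|\zeta\|,\qquad\|g_j(\zeta)\|_\infty\le Q\|\zeta\| .
\label{eq:lip}
\end{equation}

Suppose that $x$ satisfies (\ref{eq:bad}), and let $\zeta$ be the corresponding point of $Z$. Then $|f_j(\zeta)|\le Q\theta$. By (\ref{eq:E}), $|\beta_j|\le Q\theta+Q/4\le Q$, and so $\|\zeta\|\le1+Q\sqrt\ell\le Q^2$. On the other hand, (\ref{eq:lip}) gives $\|\zeta\|\ge\gamma/Q$. The unit vector $\zeta'=\zeta/\|\zeta\|$ therefore satisfies
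\[
|f_j(\zeta')|\le Q^2\theta/\gamma,\qquad\|g_j(\zeta')\|_\infty\ge\gamma/Q^2\qquad\text{for all }j .
\]

\medskip\noindent\emph{The net.} Let $s=Q\theta/\gamma$, which is at most $1$ by (\ref{eq:gamma}). Fix a maximal $s$-separated subset $\mathcal N$ of the unit sphere of $Z$. The balls of radius $s/2$ around its points are disjoint and lie in the shell between radii $1-s/2$ and $1+s/2$. Comparing volumes, and using $3\gamma\le Q$,
\[
|\mathcal N|\le\frac{(1+s/2)^\ell-(1-s/2)^\ell}{(s/2)^\ell}\le2\ell\,(3/s)^{\ell-1}\le2\ell\,\theta^{1-\ell}.
\]
Take $\zeta''\in\mathcal N$ within distance $s$ of $\zeta'$. By (\ref{eq:lip}) and (\ref{eq:gamma}),
\begin{equation}
|f_j(\zeta'')|\le\frac{2Q^2\theta}\gamma,\qquad\|g_j(\zeta'')\|_\infty\ge\frac\gamma{Q^2}-\frac{Q^2\theta}\gamma\ge\frac\gamma{2Q^2}\qquad\text{for all }j .
\label{eq:netpoint}
\end{equation}

\medskip\noindent\emph{One point of the net.} Fix $\zeta''\in\mathcal N$ for which the second, deterministic, condition of (\ref{eq:netpoint}) holds. The number $f_j(\zeta'')$ depends only on rows $1,\dots,t_j$ of $G$. As a function of row $t_j$ it is affine, with coefficient vector $g_j(\zeta'')$. Condition on the earlier rows, and on all entries of row $t_j$ except one whose coefficient has the largest magnitude. The first condition of (\ref{eq:netpoint}) then confines the remaining entry to an interval of radius at most $4Q^4\theta/\gamma^2$. This bound on the radius is at least $\theta$, so by (\ref{eq:smallball}) the conditional probability is at most $8Q^4\theta/\gamma^2$.

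Since the rows $t_j$ are increasing, the events with smaller index are determined by the earlier rows. The probability that all $\ell$ events occur is thus at most $(8Q^4\theta/\gamma^2)^\ell$.

\medskip\noindent\emph{The union bound.} Summing over the pairs $(t_j,v_j)$ and over $\mathcal N$, the probability in the lemma is at most
\[
Q^{(d+1)\ell}\cdot2\ell\,\theta^{1-\ell}\cdot\Big(\frac{8Q^4\theta}{\gamma^2}\Big)^\ell\le\theta\Big(\frac{16\,Q^{d+5}}{\gamma^2}\Big)^\ell\le\theta\big(4^pQ^{d+8}\big)^\ell .
\]
Here we used $2\ell\le2^\ell$, $Q\ge16$ and $\gamma^{-2}=4^pQ^2$.\qed

\end{document}
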